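\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\centerline{\bf Exact threshold, size distribution and scaling function}
\centerline{\bf for the bit-string model of language competition}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
Abstract:
We solve the stochastic Schulze--Stauffer model for a large carrying
capacity $K$ and bit-strings of length of order $\ln K$. If the population
grows from one founder, dominance gives way to fragmentation at the mutation
rate $2W(2T)/(\gamma T)+o(1/T)$. Here $T=\log_2(K/2)$, $W$ is Lambert's
function, and $\gamma=1$ or 2 according to the switching rule. This
threshold vanishes for infinite populations, although an established
dominance is stable up to a positive mutation rate. In the fragmented phase
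we find the whole size distribution. With many people per possible language
it becomes exactly log-normal during an explicit time window; at late times
it is not log-normal. The scaling function for the number of languages is
$1-e^{-c/z}$, with $c$ given by a convergent series. No mean-field
approximation is made.

\section{Introduction}

A handful of human languages have hundreds of millions of speakers, others
are confined to one village, and the histogram of their sizes is close to
log-normal \cite{sutherland}. Schulze and Stauffer \cite{ss} looked for the
origin of such patterns in a population of bit-strings which are inherited,
mutated, and abandoned when rare. Their simulations showed three things: a
sharp transition from one dominating language to fragmentation, roughly
log-normal sizes after fragmentation, and a scaling law $L/M=f(M/N)$ for the
number $L$ of living languages among $M$ possible ones and $N$ people.

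The transition moves with the population size, and it was left open whether
it persists in infinite populations \cite{review}. For $f$ only the two
limiting behaviours were given. Here we determine the threshold, the size
distribution and $f$, with proofs for the individual-based model.

\section{Model}

A language is one of the $M=2^\ell$ strings $v$ of $\ell$ bits. At time $t$
there are $N_t$ people, of whom $n_v(t)$ speak $v$. We put $x_v=n_v/N_t$ and
$b_t=\max_v x_v(t)$. Unless stated otherwise $N_0=1$, and this founder
speaks the string 0. An iteration has three steps, with independent choices
for all people.

\begin{enumerate}
\item Flight. With probability $r_t[1-a(x_v)]$, where $r_t=\min(1,2N_t/K)$,
a speaker of $v$ adopts the language which a uniformly chosen person had at
time $t$.
\item Death. Everybody dies with probability $y_t=\min(1,N_t/K)$.
\item Birth. Every survivor has one child, who gets the parent's string,
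except that with probability $p$ one uniformly chosen bit is reversed.
\end{enumerate}

We treat both flight rules in use:
$$a(x)=x^2\quad(\gamma=2),\qquad\qquad a(x)=2x-x^2\quad(\gamma=1).$$
The first is printed in \cite{ss}. The second gives the factor $(1-x)^2$
and, according to \cite{aip}, is the one simulated in \cite{ss}. The copying
of a random person and the order of the steps follow \cite{aip};
simultaneous updating and the caps at unity are our conventions. In both
cases $a$ increases, $a(x)\le(2/\gamma)x^\gamma$ with asymptotic equality as
$x\to0$, and $a(Rx)\le2Ra(x)$ for $0\le R\le1$.

We write
$$N_\infty=K/2=2^T,\quad u=p/2,\quad s=\lceil T/4\rceil,\quad
\eta=K^{-1/20},\quad t_*=\exp(K^{1/20}).$$
{\it Throughout, $K\to\infty$ with $\ell/T$ bounded away from zero and
infinity.} Thus $M$ may be any positive power of the population. Times are
restricted to $t\le t_*$; some bound is needed since a finite population
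eventually dies out. ``Whp'' means with probability tending to one, and
$o_P$, $O_P$ denote orders of magnitude in probability.

We use Hoeffding's inequality \cite{hoeffding}: the mean of $n$ values in
$[-1,1]$, independent or drawn without replacement from a fixed list,
differs from its expectation by more than $\lambda$ with probability at most
$2e^{-n\lambda^2/2}$.

\head{Lemma 1.} {\it Whp nobody dies or flees in the first $s$ iterations,
and for all $t\le t_*$}
$$N_t=N_\infty\big[1-(1-1/N_\infty)^{2^t}\big]\,(1+O(T\eta)).$$

\head{Proof.} As $N_t\le2^t$, the expected number of early deaths and
flights is at most $\sum_{t<s}3\cdot4^t/K=O(K^{-1/2})$. This settles
$t\le s$. The claimed main term is $K\bar y_t$, where $\bar y_0=1/K$ and
$\bar y_{t+1}=2\bar y_t(1-\bar y_t)\le1/2$. Suppose that $t\ge s$ and
$y_t=\bar y_t(1+\epsilon)$ with $|\epsilon|\le1/10$. The conditional mean
$2y_t(1-y_t)$ of $N_{t+1}/K$ then has the relative error
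$$\epsilon\,(1-2\bar y_t-\bar y_t\epsilon)/(1-\bar y_t).$$
Its modulus is at most $|\epsilon|$, and at most $|\epsilon|/2$ for
$t\ge T+1$. Since $N_t\ge K^{1/5}$, the random deaths add a relative error
$O(\eta)$, except with probability $\exp(-{\rm const}\,K^{1/10})$. Induction
and a union bound finish the proof. \eop

In particular $N_t\ge\frac12\min(2^t,N_\infty)$, and $N_t/N_\infty\to1$,
$r_t\to1$ uniformly for $t\ge T+\ln T$. Always $r_t\le2^{t-T}$. By Lemma 1
we may set $r_t=0$ for $t<s$. The population size is a Markov chain which
ignores the languages, so we may also condition on a whole sequence $(N_t)$
as in the lemma. The survivors of step $t$ are then a uniform random subset
of size $N_{t+1}/2$.

Let $Q$ be the transition matrix for reversing one random bit, and let
$P=(1-u)I+uQ$. The expected frequencies after flight are
$$S_v(t)=x_v\,[1+r_t(a(x_v)-\bar a)],\qquad \bar a=\sum_w x_w\,a(x_w).$$
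Hence
\begin{equation}\label{dyn}
x(t+1)=PS(t)+\xi_{t+1},
\end{equation}
where $\xi_{t+1}$ has mean zero given the past.

To bound the noise, take a function $|\phi|\le1$ on the strings. Assign to
each person the average of $\phi$ over the parent--child pair which he or
she would leave on survival. These $N_t$ values are independent, and
$\langle\phi,x(t+1)\rangle$ is the mean of a sample of $N_{t+1}/2\le N_t$ of
them. Treating the two sources of randomness in turn gives
\begin{equation}\label{var}
\E\langle\phi,\xi_t\rangle^2\le4/N_t,\qquad
\Pr(|\langle\phi,\xi_t\rangle|>\eta)\le4e^{-N_t\eta^2/16}.
\end{equation}
So by a union bound, whp
\begin{equation}\label{noise}
\|\xi_t\|_\infty\le\eta\qquad(s<t\le t_*).
\end{equation}

For $A\subset\{1,\dots,\ell\}$ the function
$\chi_A(v)=\prod_{i\in A}(-1)^{v_i}$ is an eigenvector of $Q$ and of $P$,
with eigenvalues $q_A=1-2|A|/\ell$ and
$\lambda_A=1-p|A|/\ell\in[0,e^{-p|A|/\ell}]$. The largest entry of $P^j$ is
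therefore the diagonal one, $m_j=M^{-1}\sum_A\lambda_A^j$, and
\begin{equation}\label{ret}
(1-u)^j\le m_j\le\Big(\frac{1+e^{-2uj/\ell}}2\Big)^\ell
\le e^{-uj+(uj)^2/2\ell}.
\end{equation}
With $J=\lceil\ell/u\rceil$ we get $m_j\le e^{-uj/2}$ for $j<J$, and
$m_J\le e^{-\ell/2}$.

\section{Results}

We begin with the transition. Let $W$ be the inverse function of
$w\mapsto we^w$ on $w\ge0$, and define
\begin{equation}\label{pc}
p_c=\frac{2W(2T)}{\gamma T}\sim\frac{2\ln2}{\gamma}\;\frac{\ln\ln K}{\ln K}.
\end{equation}
Fix $\kappa>0$ so small that $e^{-\ell/2}+T^2\eta=o(K^{-\kappa})$.

\head{Theorem 1.} {\it Fix $\varepsilon>0$, and let $p$ depend on $K$. Whp
the following holds for all $T^2\le t\le t_*$.

i) Dominance: if $p\le p_c-\varepsilon/T$, then
$x_0(t)\ge1-3\max(p,2/T)=1-o(1)$.

ii) Fragmentation: if $p\ge p_c+\varepsilon/T$, then $b_t\le K^{-\kappa}$.}

\medskip
The reason is that for $T$ iterations there is almost no competition, and
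the founder's language is diluted to a fraction $e^{-uT}$. It recovers only
if its gain $a(e^{-uT})$ from flight then exceeds its loss $u$ from
mutation. The ratio of the two is about
$$\rho=\frac{2e^{-\gamma uT}}{\gamma u}.$$
We have $\rho=1$ at $p_c$, $\rho\ge e^{\varepsilon/2}$ in case i), and
$\rho\le e^{-\varepsilon/2}$ in case ii). The proof needs two lemmas. We
denote by $\delta_v$ the unit vector at $v$.

\head{Lemma 2.} {\it Uniformly for $t\ge s$ and $ut\le30\ln T$,}
$$\E\|P^{t-s}x(s)-e^{-ut}\delta_0\|_2^2=o(e^{-2ut}).$$

\head{Proof.} Here $u=O(\ln T/T)$, and (\ref{ret}) gives
$m_j=(1+o(1))e^{-uj}$ for $j\le2t$. Thus
$$\|P^t\delta_0-e^{-ut}\delta_0\|_2^2=m_{2t}-2e^{-ut}m_t+e^{-2ut}
=o(e^{-2ut}).$$
Next, $P^{t-s}x(s)-P^t\delta_0=\sum_{k=1}^sP^{t-k}\xi_k$ is a sum of
uncorrelated terms. Given the past, $2^k\xi_k$ is the centred sum of
$2^{k-1}$ independent vectors $\delta_{\rm child}-\delta_{\rm parent}$, each
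nonzero with probability $p$. Since
$\|P^j(\delta_v-\delta_w)\|_2^2\le2m_{2j}$, the sum has mean square at most
$\sum_{k\le s}p\,2^{-k}m_{2(t-k)}=O(ue^{-2ut})$. \eop

\head{Lemma 3.} {\it Assume (\ref{noise}). For $s\le t_0<t_1\le t_*$ put
$$d_t=\|P^{t-t_0}x(t_0)\|_\infty+(t-t_0)\eta,\qquad
D=2\sum_{t_0\le t<t_1}r_td_t^\gamma .$$
If $D<1$, then $b_t\le d_t/(1-D)$ for $t_0\le t\le t_1$.}

\head{Proof.} Componentwise, $x(t+1)\le(1+r_ta(b_t))Px(t)+\eta$. Hence
$b_t\le G_td_t$ with $G_t=\prod_{t_0\le k<t}(1+r_ka(b_k))$. From
$(1+y)^{-\gamma}\ge1-\gamma y$ and $\gamma a(b_t)\le2G_t^\gamma d_t^\gamma$
we obtain $G_{t+1}^{-\gamma}\ge G_t^{-\gamma}-2r_td_t^\gamma$. So
$G_t^{-1}\ge G_t^{-\gamma}\ge1-D$. \eop

\head{Proof of Theorem 1 ii).} Now $uT\to\infty$, so $J=o(T^2)$. Apply
Lemma 3 with $t_0=s$ and $t_1=s+J$. The terms of $D$ satisfy
$d_t\le e^{-u(t-s)/2}+J\eta$. By passing to subsequences it suffices to
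treat two cases.

Suppose $uT\ge24\ln T$. The terms with $t\le T/2+1$ contribute
$O(2^{-T/2})$, because $r_t\le2^{t-T}$. The others have
$d_t\le T^{-3}+J\eta$. Thus $D\to0$.

Suppose $uT<24\ln T$. The terms with $ut>30\ln T$ again have
$d_t\le T^{-3}+J\eta$ and contribute $o(1)$. For the others Lemma 2 gives
$e^{ut}d_t\to1$ in mean square, uniformly in $t$. As $\gamma\le2$ and
$u\to0$, Markov's inequality yields
$$D\le(2+o_P(1))\sum_{t\ge0}\min(1,2^{t-T})e^{-\gamma ut}+o(1)
=\rho+o_P(1).$$

In both cases $1-D$ is whp bounded away from zero, and
$$b_{s+J}=O(e^{-\ell/2}+J\eta)\le K^{-\kappa}/4 .$$
We continue in blocks of length $J$. If $b_{t_0}\le K^{-\kappa}/4$, then
$d_t\le K^{-\kappa}/2$ in the block and $D\le1/2$. So $b_t\le K^{-\kappa}$
in the block, and $b_{t_0+J}\le2(e^{-\ell/2}+J\eta)\le K^{-\kappa}/4$.
Induction carries this up to $t_*$. \eop

For fixed $p>0$ the first case applies. Then $b_t\le K^{-\kappa}$ from the
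time $s+J=O(T)$ onwards, and the sum of $r_ta(b_t)$ before that time is at
most $D/(1-D)^2\to0$. Hence whp, uniformly over all intervals $\cal I$ of at
most $2T^2$ iterations before $t_*$,
\begin{equation}\label{neutral}
\sum_{t\in\cal I}\|S(t)-x(t)\|_1\le\sum_{t\in\cal I}r_ta(b_t)=o(1).
\end{equation}

\head{Proof of Theorem 1 i).} Put $\bar u=\max(u,1/T)=O(\ln T/T)$, and note
that $e^{-uT}\ge e^{-W(2T)}\ge1/T$. Let
$$X_t=x_0(t),\qquad R_t=\max_{v\ne0}x_v(t)/X_t,\qquad
\Delta_t=r_t[a(X_t)-a(R_tX_t)].$$
As long as $R_t\le1$ and $X_t\ge T^{-2}$, we have $\Delta_t\ge0$ and
\begin{align}
X_{t+1}&\ge(1-\bar u)X_t\,[1+(1-X_t)\Delta_t]-\eta,\label{X}\\
R_{t+1}&\le\frac{R_t}{1-\bar u}\Big(1-\frac{\Delta_t}{1+a(X_t)}\Big)
+\frac{3\bar u}\ell .\label{R}
\end{align}
Indeed, $\bar a\le Xa(X)+(1-X)a(RX)$ and $(PS)_0\ge(1-\bar u)S_0$ give
(\ref{X}). For $v\ne0$ we have
$$\frac{S_v}{S_0}\le R\Big(1-\frac{\Delta}{1+a(X)}\Big),\qquad
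(PS)_v\le\max_{w\ne0}S_w+\frac{\bar uS_0}\ell .$$
The noise changes the ratio by $O(T^2\eta)=o(\bar u/\ell)$, which gives
(\ref{R}).

Let $t_-=\lfloor T-\ln T\rfloor$ and $t_+=\lceil T+\ln T\rceil$. We have
$|S_v-x_v|\le r_tx_v$ and $\sum_{t<t_-}r_t\to0$. Therefore, uniformly in the
components,
$$x(t_-)=(1+o(1))P^{t_--s}x(s)+O(T\eta).$$
By Lemma 2,
$X_t\ge(1-o_P(1))e^{-uT}$ and $R_t=o_P(1)$ at $t=t_-$. By (\ref{X}),
(\ref{R}) and $\bar u\ln T\to0$, the same is true at $t=t_+$.

Along subsequences with $uT\to\infty$ we have
$a(e^{-uT})/\bar u\sim\rho\ge e^{\varepsilon/2}$. Along those with bounded
$uT$ this ratio diverges. So for some fixed $\alpha\in(0,1]$, whp the state
at $t_+$ lies in the region
\begin{equation}\label{region}
a(X)\ge(1+\alpha)\bar u,\qquad R\le\alpha/50 .
\end{equation}

We show that it stays there. In this region $X\ge1/(2T)$, and for $t\ge t_+$
$$\Delta\ge r_t(1-2R)a(X)\ge(1-\alpha/20)\,a(X).$$
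Hence $\Delta/(1+a(X))\ge(1+\alpha/2)\bar u$, and (\ref{R}) gives
$$R_{t+1}\le(1-\alpha\bar u/2)R_t+3\bar u/\ell\le\alpha/50 .$$
The function $(1-x)a(x)$ is log-concave, so on an interval it is smallest at
an end. Checking the two ends shows that $(1-X)\Delta\ge(1+\alpha/2)\bar u$
in the part $X\le1-4\bar u$ of (\ref{region}). There (\ref{X}) gives
$X_{t+1}\ge(1+\alpha\bar u/4)X_t$. In the remaining part it gives
$X_{t+1}\ge1-6\bar u$. Thus (\ref{region}) is invariant, and after
$O(\bar u^{-1}\ln T)=o(T^2)$ steps $X_t\ge1-6\bar u$ holds up to $t_*$. \eop

The vanishing of $p_c$ is caused by the growth phase. Let $H$ be the maximum
of $(1-x)a(x)$, attained at $x^\circ$, and let $p_d=2H/(1+H)$. Explicitly,
$$p_d=\frac8{31},\ \ x^\circ=\frac23\quad(\gamma=2);\qquad
p_d=\frac4{2+3\sqrt3},\ \ x^\circ=1-\frac1{\sqrt3}\quad(\gamma=1).$$

\head{Theorem 2.} {\it Fix $p>0$ and start instead with
$\lfloor K/2\rfloor$ speakers of 0. If $p<p_d$, then whp $x_0(t)\ge x^\circ$
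for all $t\le t_*$. If $p>p_d$, then whp $b_t\le K^{-\kappa}$ for all
$T^2\le t\le t_*$.}

\medskip
So for every fixed $0<p<p_d$ both phases survive until $t_*$, and the
initial condition selects between them.

\head{Proof.} The argument of Lemma 1 now gives $N_t=N_\infty(1+O(\eta))$,
so (\ref{noise}) and Lemma 3 hold with $s=0$. Since $(QS)_v\le1/\ell$,
$$x_v(t+1)\le(1-u)x_v(1+2x_v)+u/\ell+\eta .$$
By induction $x_v\le2/\ell$ for all $v\ne0$. Hence
$$X_{t+1}=\Phi(X_t)+O(1/\ell),\qquad\Phi(x)=(1-u)\,x\,[1+(1-x)a(x)].$$
This function equals $(1-u)[1-(1-x)(1-xa(x))]$ and is therefore increasing.
If $p<p_d$, then $\Phi(x^\circ)>x^\circ$, so $X_t\ge x^\circ$ persists.

If $p>p_d$, then $\Phi(x)/x\le(1-u)(1+H)<1$. For any fixed $\omega>0$ we
thus have $b_{t_0}\le\omega$ at a bounded time $t_0$. During the next $J$
steps $d_t\le\min(\omega,e^{-u(t-t_0)/2})+J\eta$, so $D\le1/2$ for small
$\omega$. Then $b_{t_0+J}\le K^{-\kappa}/4$, and the block induction of
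Theorem 1 ii) applies. \eop

We return to a single founder and turn to the language sizes. Fix
$p\in(0,1]$ and define
$$h(\theta)=\tfrac12\big[(1-p)(1-\theta^2)+p(1-\theta)\big],\qquad
g(\theta)=e^{-h(\theta)}.$$
Then $g$ is a probability generating function with mean $1-u$. Let $g_j$ be
its $j$-th iterate, with $g_0(\theta)=\theta$. By convexity
$1-g_j(\theta)\le(1-u)^j$ on $[0,1]$, so we may define
\begin{equation}\label{psi}
\Psi(\theta)=\frac p2\sum_{j\ge0}[1-g_j(\theta)]
=\sum_{k\ge1}\nu_k(1-\theta^k),\qquad c(p)=\Psi(0).
\end{equation}
Here $\nu_k\ge0$ is $p/2$ times the sum of the coefficients of $\theta^k$ in
all $g_j$. Let $L_k$ be the number of strings with exactly $k$ speakers, and
$L=M-L_0$.

\head{Theorem 3.} {\it Fix $p\in(0,1]$. Let the observation time $t\le t_*$
and the string length satisfy
$$\ell\,e^{-2pt/\ell}\to\sigma^2\in[0,\infty),\qquad
M/N_\infty\to z\in[0,\infty].$$
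Put $\Lambda=\exp(\sigma Z-\sigma^2/2)$ with $Z$ standard Gaussian. The
following limits hold in probability.

a) If $z=0$, the empirical distribution of the $M$ rescaled sizes
$Mn_v/N_\infty$ tends to the law of $\Lambda$, and $L/M\to1$.

b) If $0<z<\infty$, then $L_k/M$ tends to the coefficient of $\theta^k$ in
$\E\,e^{-\Lambda\Psi(\theta)/z}$. In particular
$L/M\to1-\E\,e^{-c(p)\Lambda/z}$.

c) If $z=\infty$, then $L_k/N_\infty\to\nu_k$ for $k\ge1$, and
$L/N_\infty\to c(p)$.}

\medskip
Part a) gives an exactly log-normal law, with any logarithmic variance
$\sigma^2>0$, at the time $t=(\ell/2p)\ln(\ell/\sigma^2)$.

At late times, for instance $T^2\le t\le t_*$, we have $\Lambda=1$. The
three parts then combine into the scaling law
\begin{equation}\label{f}
\frac LM=(1+o_P(1))\,f\Big(\frac M{N_\infty}\Big),\qquad
f(z)=1-e^{-c(p)/z}.
\end{equation}

At these late times the sizes are not log-normal. In a) they concentrate at
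$N_\infty/M$. In b) they are compound Poisson. Differentiating
$\Psi(\theta)=u(1-\theta)+\Psi(g(\theta))$ at $\theta=1$ gives the mean $1/z$
and the variance $4(2-p)/[p(4-p)z]$. Moreover, the tails in b) and c) decay
at least exponentially. Indeed $0\le g(\theta)-1\le(1-u/2)(\theta-1)$ on a
small interval to the right of 1, so (\ref{psi}) converges there too.

For the proof we introduce the probability vector
$$\mu_v=\frac1M\prod_{i=1}^\ell\Big(1+(-1)^{v_i}\frac\sigma{\sqrt\ell}\Big).$$
We have
$\ln(M\mu_v)=\sigma\ell^{-1/2}\sum_i(-1)^{v_i}-\sigma^2/2+O(\ell^{-1/2})$.
By the central limit theorem, $M\mu_v$ tends in law to $\Lambda$ for uniform
$v$. Also $\|\mu\|_2^2\le e^{\sigma^2}/M$ and
$\|Q\mu-\mu\|_1=O(\ell^{-1/2})$.

\head{Lemma 4.} {\it In the setting of Theorem 3 there is a random vector
$\Xi$ with $\sum_v\Xi_v=0$ such that}
$$\|x(t)-\mu-\Xi\|_1=o_P(1),\quad\|\Xi\|_2^2=O_P(1/K),\quad
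\|Q\Xi\|_2^2=O_P(1/(K\ell)).$$

\head{Proof.} Note that $t/T\to\infty$. If $t\le2T^2$, take
$t_0=\lfloor\ln\ell\rfloor$. Otherwise take $t_0=t-\lfloor T^2\rfloor$; for
large $K$ this occurs only if $\sigma=0$. In both cases $j=t-t_0$ satisfies
$\ell e^{-2pj/\ell}\to\sigma^2$. Iterating (\ref{dyn}),
$$x(t)=P^jx(t_0)+\sum_{t_0\le k<t}P^{t-k}(S(k)-x(k))+\Xi'+\Xi,$$
where $\Xi'$ and $\Xi$ are the parts of $\sum_{t_0<k\le t}P^{t-k}\xi_k$ with
$k\le T$ and $k>T$. The second term has 1-norm $o_P(1)$ by (\ref{neutral}).
For the others we use Parseval's identity,
$$\|\phi\|_1^2\le M\|\phi\|_2^2=\sum_A\langle\chi_A,\phi\rangle^2 .$$

For a string $w$ spoken at time $t_0$ this gives
$$\|P^j\delta_w-\mu\|_1^2\le
\sum_A\big[\lambda_A^j\chi_A(w)-(\sigma/\sqrt\ell)^{|A|}\big]^2 .$$
The sets with $|A|=k$ contribute at most $C^k/k!$ for a constant $C$, and
for fixed $k$ we have $\ell^{k/2}\lambda_A^j\to\sigma^k$. If $\sigma=0$,
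each of these contributions therefore tends to zero. If $\sigma>0$ the same
is true, because $w$ has at most $t_0\le\ln\ell$ nonzero bits, so
$\chi_A(w)=1$ except for a fraction at most $kt_0/\ell$ of the sets. These
bounds are uniform in $w$. By dominated convergence and convexity,
$\|P^jx(t_0)-\mu\|_1\to0$.

By (\ref{var}), $N_k\ge2^{k-1}$ for $k\le T$, and $T=O(\ell)$,
$$\E\|\Xi'\|_1^2\le\sum_{t_0<k\le T}\frac4{N_k}\sum_A\lambda_A^{2(t-k)}
\le8\cdot2^{-t_0}\exp\big(\ell e^{-2p(t-T)/\ell}\big)\to0 .$$

Finally, the components of each $\xi_k$ sum to zero. So for $i=0,1$,
(\ref{var}) and a geometric series give
$$\E\|Q^i\Xi\|_2^2\le\frac{16}{KM}\sum_{A\ne\emptyset}
q_A^{2i}\,\frac{\ell}{p|A|}
\le\frac{16}{Kp}\big(4\ell^{-i}+\ell e^{-\ell/8}\big).$$
Here we used that $q_A^2$ has average $1/\ell$, and that at most a fraction
$e^{-\ell/8}$ of the sets have $|A|<\ell/4$. \eop

\head{Proof of Theorem 3.} If $z=0$, then
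$\|\Xi\|_1\le\sqrt M\|\Xi\|_2=o_P(1)$. So the average over $v$ of
$|Mx_v-M\mu_v|$ tends to zero. Since $\Lambda>0$, this proves a).

For b) and c) we no longer condition on $(N_t)$; the conclusions of Lemma 4
remain valid. For $0\le\theta\le1$ and $\beta\ge0$ put, with $0^0=1$,
$$F_t(\theta,\beta)=\sum_v\big[1-\theta^{n_v(t)}e^{-\beta N_\infty\mu_v}\big].$$
The main step is the recursion
\begin{equation}\label{rec}
F_{t+1}(\theta,\beta)=F_t\big(g(\theta),\,\beta+u(1-\theta)\big)+o_P(K).
\end{equation}

Given the state at time $t$, the $N_t$ people independently leave either
nobody or a parent--child pair. Changing one of these outcomes changes
$F_{t+1}$ by at most 2. Compare this with an ideal iteration, in which
everybody flees and then dies with probability $1/2$. The two can be coupled
so that each outcome differs with probability at most
$$|y_t-1/2|+(1-r_t)+a(b_t)=o_P(1).$$
We may thus use the ideal iteration, at a cost $o_P(K)$.

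A function of $n$ independent variables, none of which can change it by more
than 2, has variance at most $2n$ \cite{efron}. So we may also replace
$F_{t+1}$ by its conditional mean, at a cost $O_P(\sqrt K)$. In the ideal
iteration
$$\E\,\theta^{n_v(t+1)}=(1-B_v/N_t)^{N_t},\quad
B_v=h(\theta)n_v+U_v,\quad U_v=u(1-\theta)(Qn)_v .$$
This differs from $e^{-B_v}=g(\theta)^{n_v}e^{-U_v}$ by at most $B_v/N_t$,
and these errors sum to at most 1.

It remains to replace $U_v$ by $Y_v=u(1-\theta)N_\infty\mu_v$. By Lemma 4,
$U-Y=\zeta+\zeta'$, where $\zeta'=u(1-\theta)N_tQ\Xi$ and
$$\|\zeta\|_1=o_P(K),\qquad\|\zeta'\|_2^2=O_P(K/\ell),\qquad
\sum_v\zeta'_v=0 .$$
Continue the function $e^{-y}$ to $y<0$ by $1-y$. The result and its
derivative are both 1-Lipschitz, so
$$|e^{-U_v}-e^{-Y_v}+e^{-Y_v}\zeta'_v|\le|\zeta_v|+(\zeta'_v)^2/2 .$$
The total error of the replacement is thus at most
$o_P(K)+|\sum_v\tau_v\zeta'_v|$, where
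$\tau_v=g(\theta)^{n_v}e^{-\beta N_\infty\mu_v-Y_v}\in[0,1]$. Now
$$\sum_v(1-\tau_v)^2\le\sum_v(1-\tau_v)\le N_t+(\beta+1)N_\infty .$$
Hence, by the Cauchy--Schwarz inequality,
$$\Big|\sum_v\tau_v\zeta'_v\Big|=\Big|\sum_v(1-\tau_v)\zeta'_v\Big|
=O_P(K/\sqrt\ell\,).$$
This proves (\ref{rec}).

For fixed $j$ the times $t-1,\dots,t-j$ satisfy our assumptions with the
same $\sigma$. So (\ref{rec}) gives
$$F_t(\theta,0)=F_{t-j}(g_j(\theta),\beta_j)+o_P(K),\qquad
\beta_j=u\sum_{i<j}[1-g_i(\theta)].$$
Both $1-g_j(\theta)$ and $\Psi(\theta)-\beta_j$ are at most $(1-u)^j$.
Replacing the two arguments by 1 and $\Psi(\theta)$ therefore changes
$F_{t-j}$ by at most $(N_{t-j}+N_\infty)(1-u)^j$. Letting first $K$ and then
$j$ tend to infinity, we find
$$\sum_{k\ge1}L_k(1-\theta^k)
=\sum_v\big[1-e^{-\Psi(\theta)N_\infty\mu_v}\big]+o_P(K).$$

For b), divide by $M$ and use the convergence in law of $M\mu_v$. For c),
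the sum on the right is
$N_\infty\Psi(\theta)+O(N_\infty^2\|\mu\|_2^2)=N_\infty(\Psi(\theta)+o(1))$.
Taking $\theta=0$ gives $L$. The normalized power series have bounded
coefficients whp, so their convergence for each $\theta$ implies that of
each coefficient. \eop

\section{Discussion}

The closest analytical work known to us is that of Zanette \cite{zanette}.
He wrote the model as replicator dynamics plus diffusion, the continuous
analogue of (\ref{dyn}) without noise and at constant population. In a
mean-field approximation he found bistability, and an end of dominance when
the ratio of mutation and flight rates reaches $H$. Theorem 2 is the
rigorous discrete-time version of his picture. Theorems 1 and 3 involve
population growth, transients and the discreteness of speakers, which that
analysis does not treat.

Simulations had shown that the threshold depends on the population size and
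on the start, but for a single founder hardly on $\ell$
\cite{review,tesileanu}. Equation (\ref{pc}) gives the size dependence, and
$\ell$ does not occur in it. For the basic model it also answers the
question of \cite{review}: in an infinite population the transition moves to
$p=0$ for a single founder, but stays at $p_d$ for a monolingual start.

For ten million people and the simulated rule $\gamma=1$ we have $T=23.25$
and $W(2T)=2.81$. Thus $p_c=0.24$, or $0.015$ per bit for 16 bits. In
\cite{ss} the transition lies between $0.014$ and $0.016$. No parameter is
fitted, but our error term is only asymptotic, so this close agreement may
be partly luck.

Nearly log-normal sizes were simulated out of equilibrium in \cite{noneq},
with the help of added multiplicative noise. Theorem 3 produces an exact
log-normal law without such noise. Its time window is the cutoff window of
the random walk on the hypercube, whose Gaussian profile is due to Diaconis,
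Graham and Morrison \cite{dgm}. Series like (\ref{psi}) are familiar from
branching processes with immigration or with infinitely many alleles
\cite{heathcote,gp}, and Lemma 2 is a variance estimate of
Luria--Delbr\"uck type \cite{ld}. What we add is the proof that these
mechanisms govern the interacting population, and the resulting formulae.

Equation (\ref{f}) confirms the limits $f\to1$ and $f\propto1/z$ of
\cite{ss}, and the expectation there that scaling extends to long strings.
The amplitude depends on $p$ and is specific to our update rule; the series
gives $c(0.48)\simeq0.51$. A much smaller ratio $L/N\simeq0.016$ is quoted
in \cite{review}. Some counts in \cite{ss} omit languages with fewer than
ten speakers, which would replace $c$ by $\sum_{k\ge10}\nu_k$ in Theorem
3\,c), but we do not claim to reproduce that number. We have not treated
sequential updating, fixed $\ell$ with $K\to\infty$, a superior language, or
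the shape of the transition within $o(1/T)$ of $p_c$.

\end{document}
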